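# A Short Proof of the Poisson Law for Random Time-Hopping CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrante and Di Benedetto showed that, in random time-hopping CDMA (TH-CDMA) with one pulse per symbol, the spectral moments of the Gram matrix converge to those of a Poisson law. From this they obtained the limiting spectrum and the optimum spectral efficiency. This note derives all three results from one inequality, whose proof takes a few lines. No configuration of eigenvalues is more than $e\sqrt K$ times as likely as it would be in an independent Poisson sample, where $K$ is the number of users. An average of $N$ independent terms has variance of order $1/N$, which absorbs this factor. The argument needs no method of moments, asymptotic independence or truncation, and it also gives almost sure convergence.

## I. Introduction

Dense random spreading requires random matrix theory, because its eigenvalues depend on the signatures in a complicated way. Time-hopping with one pulse per symbol ($N_{\mathsf s}=1$) lies at the opposite extreme: each eigenvalue counts the users on one chip. Two obstacles remain. The counts are dependent, since they add up to the number of users, and the functions of interest, powers and logarithms, are unbounded. This note removes both obstacles in one step.

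### A. Related Work

Working in the large-system framework of Verdú and Shamai [2], Ferrante and Di Benedetto [1] proved that the spectral moments converge in probability to Poisson moments [1, Theorem 1]. Their proof computes the mean of each moment and controls its variance through the joint generating function of two chips. They then verify Carleman's condition to identify the limiting spectrum, and make a further variance computation for the logarithm [1, Appendices A–C]. Le *et al.* [3] followed the moment route for channels with fading.

Since the Gram matrix is diagonal, as observed in [1], the question belongs to occupancy theory. The Poisson limit for the fraction of boxes holding $j$ balls is classical; see [4], and [5] for much more general allocation models. Common approaches compute the joint law of two boxes, or randomize the number of balls and then undo the randomization, for example by monotonicity [6].

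The closest antecedent of the present argument is the comparison between exact and Poisson occupancies in Mitzenmacher and Upfal [7, Section 5.4]. Inequality (7) below is that comparison, and it is reproved here in full. It is commonly paired with a Chernoff bound. No such bound is available for the upper tails of spectral moments, because $\mathbb E[e^{tZ^L}]=\infty$ for a nondegenerate Poisson variable $Z$ when $t>0$ and $L\ge2$.

### B. Main Contribution and Novelties

The contribution is the observation that an exponential bound is unnecessary. Applied to the squared error itself, the comparison controls bias and fluctuation together, for bounded and unbounded functions alike. The main theorem of [1], the limiting spectrum and the spectral efficiency then become three substitutions in one inequality. The limits and the comparison are known; what is offered is the short route from the comparison to the limits.

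### C. Paper Organization

Section II fixes the model, Section III states the inequality and derives the results of [1], and Section IV concludes. Appendix A proves the inequality. Appendix B, which nothing else depends on, recovers the finite-size estimates of [1] by counting.

### D. Notations

We write $[N]=\{1,\dots,N\}$, $\mathbb N_0=\{0,1,2,\dots\}$ and $(x)_\ell=x(x-1)\cdots(x-\ell+1)$. The standard basis vectors of $\mathbb R^N$ are $\mathbf e_i$. The Stirling number $\left\{ {L\atop \ell}\right\}$ counts the partitions of $[L]$ into $\ell$ nonempty blocks. The Poisson weights are $\mathsf f_j(t)=e^{-t}t^j/j!$, with $0^0=1$. A function $h$ has *polynomial growth* if $|h(x)|\le C(1+x)^d$ for some constants $C,d$.

## II. Reference Model

A set of $K\ge1$ users shares $N\ge 1$ chips over the channel

$$
\mathbf y=\mathbf S\mathbf b+\mathbf n ,
$$

where $\mathbf b$ contains the users' independent symbols and $\mathbf n$ is white complex Gaussian noise. The signal-to-noise ratio of each user is $\gamma>0$.

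**Definition 1** (*TH matrix with $N_{\mathsf s}=1$*). The $k$th column of $\mathbf S\in\mathbb R^{N\times K}$ is $\pm\mathbf e_{\pi_k}$, where $\pi_1,\dots,\pi_K$ are independent and uniform on $[N]$. The signs play no role.

Let $\nu_i=|\{k:\pi_k=i\}|$ be the number of users on chip $i$. Then

$$
\mathbf S\mathbf S^{\mathsf T}=\sum_{k=1}^K\mathbf e_{\pi_k}\mathbf e_{\pi_k}^{\mathsf T}=\operatorname{diag}(\nu_1,\dots,\nu_N). \tag{1}
$$

In the *large-system limit* (LSL), $N\to\infty$ and $K=K(N)$ satisfies $\beta_N:=K/N\to\beta<\infty$.

## III. Spectral Efficiency of TH-CDMA

### A. Optimum decoding

*1) Theoretical framework.* Three quantities are of interest: the moments $m_L=\frac1N\operatorname{tr}(\mathbf S\mathbf S^{\mathsf T})^L$, the empirical spectral distribution $\mathsf F_N$ of $\mathbf S\mathbf S^{\mathsf T}$, and the spectral efficiency [2]

$$
C_N^{\mathsf{opt}}(\gamma)=\frac1N\log_2\det(\mathbf I+\gamma\,\mathbf S\mathbf S^{\mathsf T}).
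$$

By (1), each is an average $A_N(h)$ of a function $h:\mathbb N_0\to\mathbb R$ over the chips. We compare it with the Poisson mean $\Phi_h$:

$$
A_N(h):=\frac1N\sum_{i=1}^N h(\nu_i),\qquad \Phi_h(t):=\sum_{j\ge0}h(j)\,\mathsf f_j(t).
$$

*2) Limiting spectrum and spectral efficiency.*

**Theorem 1.** *Let $\mathbf S$ be as in Definition 1, and let $h$ have polynomial growth. For all $K,N\ge1$,*

$$
\mathbb E\Big[\big(A_N(h)-\Phi_h(\beta_N)\big)^2\Big]\le\frac{e\sqrt K}{N}\,\Phi_{h^2}(\beta_N). \tag{2}
$$

*In the LSL, $A_N(h)\to\Phi_h(\beta)$ in mean square, and hence in probability.*

*Proof:* See Appendix A. ∎

The three statements below are Theorem 1 of [1], its Corollary 1, and its formula for optimum decoding.

**Corollary 1.** *In the LSL, for every integer $L\ge1$, every $x\in\mathbb R$ and every $\gamma>0$, the following limits hold in mean square and in probability:*

$$
m_L\to\sum_{\ell=1}^L\left\{ {L\atop \ell}\right\}\beta^\ell, \tag{3}
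$$

$$
\mathsf F_N(x)\to\sum_{0\le j\le x}\frac{\beta^je^{-\beta}}{j!}, \tag{4}
$$

$$
C_N^{\mathsf{opt}}(\gamma)\to\sum_{j\ge0}\frac{\beta^je^{-\beta}}{j!}\log_2(1+j\gamma). \tag{5}
$$

*Proof:* In Theorem 1, take $h(j)=j^L$, $h(j)=\mathbf 1\{j\le x\}$ and $h(j)=\log_2(1+j\gamma)$, respectively. To put the Poisson moment in the form (3), use $j^L=\sum_{\ell=1}^L\left\{ {L\atop \ell}\right\}(j)_\ell$ and $\sum_j(j)_\ell\,\mathsf f_j(\beta)=\beta^\ell$. ∎

The choice $h(j)=\mathbf 1\{j\ge1\}$ similarly gives $\frac1N\operatorname{rank}\mathbf S\to1-e^{-\beta}$.

*3) Extensions.* Both remarks use inequality (7) of Appendix A, and neither is needed for Corollary 1.

**Remark 1** (*Almost sure convergence*). Let $Z_1,\dots,Z_N$ be independent $\mathrm{Poisson}(\beta_N)$ variables, and put $G_i=h(Z_i)-\Phi_h(\beta_N)$. As in Cantelli's proof of the strong law,

$$
\mathbb E\Big[\Big(\sum_iG_i\Big)^4\Big]=N\,\mathbb E[G_1^4]+3N(N-1)\,\mathbb E[G_1^2]^2\le3N^2\,\mathbb E[G_1^4],
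$$

and $\mathbb E[G_1^4]$ stays bounded in the LSL. By (7), $\mathbb E[(A_N(h)-\Phi_h(\beta_N))^4]=O(N^{-3/2})$, which is summable in $N$. Markov's inequality and the Borel–Cantelli lemma show that (3)–(5) hold almost surely, however the matrices of different sizes are coupled.

**Remark 2** (*Fading*). Give the users i.i.d. power gains $W_k\ge0$, independent of $\mathbf S$ and with all moments finite. The eigenvalues become $\Lambda_i=\sum_{k:\pi_k=i}W_k$. For a measurable $h$ of polynomial growth on $[0,\infty)$, set

$$
H_r(j)=\mathbb E[h(W_1+\dots+W_j)^r],\qquad r=1,2.
$$

These functions have polynomial growth by Minkowski's inequality.

Let $F(\mathbf a)$ be the mean square of $\frac1N\sum_ih(\Lambda_i)-\Phi_{H_1}(\beta_N)$ when the $\Lambda_i$ are independent sums of $a_i$ gains each. This is their conditional law given $\boldsymbol\nu=\mathbf a$. With independent Poisson counts $\mathbf Z$, the $\Lambda_i$ are i.i.d., so (7) gives

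$$
\mathbb E[F(\boldsymbol\nu)]\le e\sqrt K\,\Phi_{H_2}(\beta_N)/N .
$$

Hence $\frac1N\sum_ih(\Lambda_i)\to\Phi_{H_1}(\beta)$ in mean square. For Rayleigh fading, these are the compound Poisson limits of [3, Theorems 2 and 3].

### B. Synopsis

The table lists what each approach must establish in order to reach (3)–(5).

| Approach | Required steps |
|---|---|
| Method of moments [1] | Limit of the means; asymptotic independence of two chips; Carleman's condition; a separate estimate for the logarithm |
| Second moment of occupancy counts | One-chip and two-chip limits; a tail estimate for unbounded $h$ |
| Monotone de-Poissonization | Poisson splitting; concentration of the number of users; a limit for the randomized system; a sandwich argument |
| Appendix A | The ratio of two explicit probabilities; the variance of an i.i.d. average |

The price of this brevity is the factor $\sqrt K$ in (2). It does not affect any of the limits, and Appendix B removes it for the moments.

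## IV. Conclusions

With one pulse per symbol, the dependence among the eigenvalues costs at most a factor $e\sqrt K$, while averaging over the chips gains a factor $N$. This accounts for the Poisson moments, the Poisson spectrum and the spectral efficiency formula at every finite load. The argument relies on the diagonal form (1) and does not address $N_{\mathsf s}>1$.

## Appendix A. Proof of Theorem 1

Let $\mathbf Z=(Z_1,\dots,Z_N)$ have independent $\mathrm{Poisson}(K/N)$ entries. The vector $\boldsymbol\nu$ takes only values $\mathbf a\in\mathbb N_0^N$ with $\sum_ia_i=K$. For each such $\mathbf a$,

$$
\frac{\mathbb P(\boldsymbol\nu=\mathbf a)}{\mathbb P(\mathbf Z=\mathbf a)}
=\frac{K!\,N^{-K}\big/\prod_ia_i!}{e^{-K}(K/N)^K\big/\prod_ia_i!}
=\frac{K!\,e^K}{K^K}\le e\sqrt K. \tag{6}
$$

The last step is the trapezoid rule for the concave function $\ln x$, namely $\ln K!-\tfrac12\ln K\le\int_1^K\ln x\,dx=K\ln K-K+1$. Consequently, every function $F\ge0$ satisfies

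$$
\mathbb E[F(\boldsymbol\nu)]\le e\sqrt K\;\mathbb E[F(\mathbf Z)]. \tag{7}
$$

Take $F(\mathbf a)=\big(\frac1N\sum_ih(a_i)-\Phi_h(\beta_N)\big)^2$. The variables $h(Z_i)$ are i.i.d. with mean $\Phi_h(\beta_N)$, so

$$
\mathbb E[F(\mathbf Z)]=\frac{\operatorname{Var}[h(Z_1)]}{N}\le\frac{\Phi_{h^2}(\beta_N)}{N}.
$$

This proves (2).

Each of $\Phi_h$ and $\Phi_{h^2}$ is $e^{-t}$ times an everywhere convergent power series, and is therefore continuous. In the LSL, the right side of (2) is thus $O(N^{-1/2})$, and $\Phi_h(\beta_N)\to\Phi_h(\beta)$. ∎

## Appendix B. Moments for Finite $K$ and $N$

The proof in [1] also produces the exact value of $\mathbb E[m_L]$ and the estimate $\operatorname{Var}[m_L]=O(1/N)$. Both follow from a direct count.

For a list of users $u\in[K]^L$, let $X_{u,i}$ indicate that every listed user chooses chip $i$. Then $\nu_i^L=\sum_uX_{u,i}$. There are $\left\{ {L\atop \ell}\right\}(K)_\ell$ lists with exactly $\ell$ distinct users, and each has $\mathbb E[X_{u,i}]=N^{-\ell}$. Therefore

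$$
\mathbb E[m_L]=\sum_{\ell=1}^L\left\{ {L\atop \ell}\right\}\frac{(K)_\ell}{N^\ell}. \tag{8}
$$

Now let $i\ne i'$. If $u$ and $v$ share no user, then $X_{u,i}$ and $X_{v,i'}$ are independent. If they share a user, then $X_{u,i}X_{v,i'}=0$, since no user occupies two chips. The covariance is at most zero in both cases. Summing over $u$ and $v$ gives $\operatorname{Cov}(\nu_i^L,\nu_{i'}^L)\le0$, an elementary instance of the negative dependence studied in [8]. Hence

$$
\operatorname{Var}[m_L]\le\frac1{N^2}\sum_{i=1}^N\mathbb E[\nu_i^{2L}]=\frac{\mathbb E[m_{2L}]}{N}, \tag{9}
$$

which is $O(1/N)$ in the LSL by (8). Since $(K)_\ell/N^\ell\to\beta^\ell$, equations (8) and (9) also give a second complete proof of (3). ∎
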